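\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}{}}
\newcommand{\Hmul}{H^r_{\mathrm{mul}}}
\newcommand{\Hcan}{H^r_{\mathrm{can}}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}

\title{Partial canonical subgroups and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
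On the tube of a $p$-rank stratum of a compactified Siegel variety, the
$p$-torsion of the universal semi-abelian scheme has a distinguished subgroup,
which lifts its multiplicative part. Pilloni and Stroh proved that this subgroup
overconverges. We deduce their theorem from Zariski's main theorem and the
maximum principle for affinoids. The proof uses no moduli space with level
at~$p$, no boundary chart and no fibration theorem for tubes.
\end{abstract}

\maketitle

Fix a prime $p$, integers $1\le r\le g$, and an integer $n\ge3$ prime to $p$.
Let $\A$ be the Siegel moduli scheme over $\Z_p$ of genus $g$ and principal
level $n$, and let the scheme $\Ab$ be one of its toroidal compactifications
\cite[ch.~IV]{FC}. All we need to know about $\Ab$ is that it is proper and
normal, that $\A$ is open and dense in it, and that the universal principally
polarized abelian scheme extends to a semi-abelian scheme $G$ over $\Ab$.

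Write $\Ab^r$ (resp.\ $\Ab^{\le r}$) for the reduced locus of the special fibre
where the maximal multiplicative subgroup of $G[p]$ has rank $p^r$ (resp.\ at
most $p^r$). Write $\tube{\Ab^r}$ and $\tube{\Ab^{\le r}}$ for their tubes in
the rigid space $\Ab^{\mathrm{rig}}$. Over $\Ab^r$ the maximal multiplicative
subgroups form a finite flat group $\Hmul$. By rigidity it lifts to a finite flat
subgroup $\Hcan$ of $G[p]$ over $\tube{\Ab^r}$. We give a short proof of the
following theorem of Pilloni and Stroh \cite{PS}.

\begin{mainthm}
The group $\Hcan$ extends to a finite flat subgroup of rank $p^r$ of $G_U[p]$
over some strict neighbourhood $U$ of $\tube{\Ab^r}$ in $\tube{\Ab^{\le r}}$.
If every connected component of $U$ meets $\tube{\Ab^r}$, such an extension is
unique and totally isotropic.
\end{mainthm}

\begin{remarkintro}
The boundary is included, and there is no restriction on $p$. As in \cite{PS},
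the neighbourhood $U$ is not explicit.
\end{remarkintro}

For $r=g$ the extension is the usual canonical subgroup. It goes back to Lubin
and Katz \cite{Ka} in genus one, and to Abbes--Mokrane \cite{AM} and
Andreatta--Gasbarri \cite{AG} in higher genus. Further constructions with
explicit bounds are given in \cite{Fa,Ra,Ha} and, near the $\mu$-ordinary locus
of other Shimura varieties, in \cite{Bi,Na}. A second method, used by Kisin and
Lai \cite{KL} for Hilbert varieties and by Stroh \cite{St} for $r=g$, views the
subgroup as a section of the map that forgets a level structure at $p$. The
section is then extended by a theorem of Berthelot \cite[th.~1.3.5]{Be}. The
proof in \cite{PS}, the only one we know for all $r$, is of this kind.
Berthelot's theorem requires a proper morphism of \emph{integral} models, \'etale
along the stratum. That proof therefore rests on the compactifications with
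parahoric level of \cite{St}, and on a verification of \'etaleness at their
boundary by means of moduli of $1$-motives.

Our proof of existence takes place in the generic fibre. There $G[p]$ is \'etale,
so Zariski's main theorem makes it an open subscheme of a finite scheme $F$ over
$\Ab_{\Q_p}$. We need no information about $F$. Over the tube, $\Hcan$ is open
and closed in $F$, so it is defined by an idempotent. Locally, approximate this
idempotent by a function $a$ defined beyond the tube. The regions $|a|\ge1$ and
$|1-a|\ge1$ cover everything and are disjoint over the tube. By the maximum
principle they are still disjoint a little further out, and the first one still
avoids the complement of $G[p]$. This extends $\Hcan$ as a finite \'etale
subspace of $G[p]$. For such a subspace, being a subgroup and being isotropic are
locally constant conditions on the base, and the theorem follows.

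The overconvergence of open and closed subspaces is not a new phenomenon. On an
affinoid it is \cite[lemme~1.1]{Po}, which Poineau proves by compactness of
Berkovich spaces, following work of Abbes and Saito \cite{AS} on the variation
of connected components. For sections of finite flat maps of curves it is
\cite[Lemma~6]{CGJ}, which Goren and Kassaei \cite{GK} apply to canonical
subgroups. The shape of our strict neighbourhoods is Berthelot's
\cite[\S1.2]{Be}. Our contribution is to observe that this elementary principle,
applied to $F$, gives the whole theorem.

Section~1 constructs the objects in the statement from classical facts about
group schemes. Section~2 proves the overconvergence principle from scratch, and
Section~3 deduces the theorem. No result of \cite{PS} or \cite{St} is used.

\section{The strata and their multiplicative subgroups}

The first proposition is standard. We prove it because the statement of the
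theorem relies on it at the boundary.

\begin{proposition}\label{prop:strata}
The sets $\Ab^{\le i}$ are closed for all $i\ge0$. Over
$\Ab^r=\Ab^{\le r}\smallsetminus\Ab^{\le r-1}$, the group $G[p]$ has a unique
finite flat multiplicative subgroup $\Hmul$ of rank $p^r$.
\end{proposition}

\begin{proof}
Work over $\Ab_{\F_p}$. Let $N\subset G[p]$ be the kernel of Frobenius, and let
$\varphi$ be the $p$-linear endomorphism $v\mapsto v^{[p]}$ of the rank $g$
bundle $L=\Lie G$. We use the dictionary between groups of height one and
$p$-Lie algebras \cite[VII$_{\mathrm A}$, \S7]{SGA3}. A $\varphi$-stable
subbundle of $L$ of rank $i$ is the Lie algebra of a finite flat subgroup of $N$
of rank $p^i$, compatibly with base change. Over an algebraically closed field
every subgroup of $N$ arises in this way, and it is multiplicative if and only if
$\varphi$ is bijective on its Lie algebra.

At a geometric point $s$, the maximal multiplicative subgroup of $G_s[p]$ is a
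power of $\mu_p$, so it lies in $N_s$. Its Lie algebra is therefore the largest
subspace on which $\varphi$ is bijective, namely $\varphi^g(L_s)$. Thus
$\Ab^{\le i}$ is the closed locus where the linearization
$\Phi\colon L^{(p^g)}\to L$ of $\varphi^g$ has rank at most $i$. On the reduced
scheme $\Ab^r$ the rank is constant, so the image of $\Phi$ is a
$\varphi$-stable subbundle of rank $r$. The corresponding subgroup $\Hmul$ has
multiplicative fibres, hence is multiplicative. Any multiplicative subgroup of
$G[p]$ of rank $p^r$ lies in $N$ and has Lie algebra in the image of $\Phi$, so
it equals $\Hmul$.
\end{proof}

A multiplicative subgroup of a smooth commutative group lifts uniquely along
nilpotent thickenings \cite[IX, 3.6 and 3.6~bis]{SGA3}. So $\Hmul$ lifts to the
formal completion of $\Ab$ along $\Ab^r$, whose generic fibre is $\tube{\Ab^r}$
\cite[0.2.7]{Be}. By definition, $\Hcan$ is the generic fibre of this lift.

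Put $E=G[p]_{\Q_p}$. It is \'etale, separated and of finite type over
$\Ab_{\Q_p}$. In particular $E\times_{\Ab}E$ is normal, and its part over $\A$ is
dense. The Weil pairing is a function $e$ on this part with $e^p=1$, so it
extends uniquely to a morphism $e\colon E\times_{\Ab}E\to\mu_p$. A subgroup $H$
is \emph{totally isotropic} if $e=1$ on $H\times H$.

\begin{lemma}\label{lem:isotropic}
Every non-empty admissible open subset of $\tube{\Ab^r}$ contains a point at
which the fibre of $\Hcan$ is totally isotropic.
\end{lemma}

\begin{proof}
For dimension reasons the open set contains a point $x$ outside the boundary of
$\Ab_{\Q_p}$. Let $R$ be the ring of integers of its residue field. Then $x$
extends to an $R$-point of $\Ab$, and $G_R$ is a semi-abelian scheme with abelian
generic fibre. The fibre of $\Hcan$ at $x$ is the generic fibre of a finite flat
multiplicative subgroup $M\subset G_R[p]$.

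For smooth commutative groups with connected fibres over a discrete valuation
ring, every biextension by $\Gm$ of the generic fibres extends
\cite[VIII, 7.1]{SGA7}. Applied to the Poincar\'e biextension, this extends the
Weil pairing to a bilinear map $G_R[p]\times G_R[p]\to\Gm$. We obtain a
homomorphism from $M$ to its Cartier dual. It is zero, because $M$ is connected
and its dual is \'etale.
\end{proof}

\section{Overconvergence of open and closed subspaces}

\subsection{Recollections}
All rigid spaces are separated, and all radii $\lambda$ lie in $p^{\Q}$. A subset
of a rigid space is \emph{clopen} if it is the locus where an idempotent function
equals $1$, or equivalently a union of connected components. Clopen subsets are
stable under finite Boolean operations and inverse images, and they glue along
admissible coverings.

Let $\mathcal X$ be a proper $\Z_p$-scheme with rigid generic fibre $X$, and let
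$Y$ be a closed subscheme of its special fibre. For $x\in X$ put
\[
\delta_Y(x)=\max_i|h_i(x)|,
\]
where the $h_i$ generate the ideal of $Y$ on an affine open subset of
$\mathcal X$ containing the specialization of $x$. This does not depend on the
choices, and $\tube Y=\{\delta_Y<1\}$. We also write $\delta_Y$ for its pull-back
to any rigid space over $X$.

The ideal of $Y$ contains $p$, so the $h_i$ have no common zero in the generic
fibre. The loci where a given $|h_i|$ is largest are therefore rational domains.
Hence every quasi-compact space $W$ over $X$ has a finite affinoid covering on
each member of which $\delta_Y=|h|$ for some invertible function $h$. In
particular the conditions $\delta_Y\le\lambda$ and $\delta_Y\ge\lambda$ define
quasi-compact open subsets of $W$. The maximum principle \cite[6.2.1/4]{BGR} says
that $|h|$ attains its supremum on a non-empty affinoid. It follows that
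\begin{equation}\label{eq:max}
\text{if $\delta_Y<1$ on $W$, then $\delta_Y<\lambda$ on $W$ for some
$\lambda<1$.}\tag{$*$}
\end{equation}
Consequently the quasi-compact open sets $Y_m=\{\delta_Y\le p^{-1/m}\}\subset X$,
for $m\ge1$, form an increasing admissible covering of $\tube Y$.

Now fix a closed subscheme $Z\subset Y$ and put $T=\tube{Y\smallsetminus Z}$.
A \emph{strict neighbourhood} of $T$ in $\tube Y$ is an admissible open subset
$U\subset\tube Y$ such that $\{U,\tube Z\}$ is an admissible covering of
$\tube Y$ \cite[1.2.1]{Be}. For a space $W$ over $X$ and $\lambda\le1$, write
\[
W(\lambda)=\{w\in W\mid\delta_Z(w)\ge\lambda\}.
\]
Thus $Y_m(1)=Y_m\cap T$.

\begin{lemma}\label{lem:key}
Let $W$ be a quasi-compact rigid space over $X$.
\begin{enumerate}
\item[(i)] If $W(1)$ is empty, then $W(\lambda)$ is empty for some $\lambda<1$.
\item[(ii)] Two clopen subsets of $W$ that agree on $W(1)$ agree on $W(\lambda)$
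for some $\lambda<1$.
\item[(iii)] Every clopen subset $C$ of $W(1)$ is the trace of a clopen subset of
$W(\lambda)$ for some $\lambda<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is \eqref{eq:max} for $Z$. Assertion (ii) is (i) for the symmetric
difference.

For (iii), suppose first that $W=\Sp B$ and $\delta_Z=|h|$ with $h\in B^\times$.
The ring of functions on $W(1)$ is $B\langle t\rangle/(t-h^{-1})$, in which the
image of $B$ is dense. Approximating the idempotent of $C$, we find $a\in B$ with
\[
|1-a|<1\ \text{ on }C,\qquad |a|<1\ \text{ on }W(1)\smallsetminus C.
\]
The affinoids $W'=\{|a|\ge1\}$ and $W''=\{|1-a|\ge1\}$ cover $W$, by the
ultrametric inequality. Their traces on $W(1)$ are $C$ and its complement. By (i)
for $W'\cap W''$, there is $\lambda<1$ such that $W(\lambda)$ is the disjoint
union of the affinoids $W'(\lambda)$ and $W''(\lambda)$. Then $W'(\lambda)$ is
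the required clopen subset.

In general, cover $W$ by finitely many such affinoids $W_i$, and extend $C$ on
each $W_i(\lambda)$ for a common $\lambda<1$. By (ii) for the spaces
$(W_i\cap W_j)(\lambda)$, these extensions glue after increasing $\lambda$.
\end{proof}

The tube $\tube Y$ need not be quasi-compact, so we let the radius depend on
$Y_m$.

\begin{proposition}\label{prop:extend}
Let $F\to X$ be a finite morphism, $D\subset F$ a closed analytic subspace, and
$C$ a clopen subset of $F_T$ disjoint from $D$. There is a strict neighbourhood
$U$ of $T$ in $\tube Y$, all of whose connected components meet $T$, such that
$C$ is the trace of a clopen subset of $F_U$ disjoint from $D$.
\end{proposition}

\begin{proof}
For each $m$, apply Lemma~\ref{lem:key}(iii) to $F_{Y_m}$. We get $\lambda_m<1$
and a clopen subset $C_m$ of $F_{U_m}$, where $U_m=Y_m(\lambda_m)$, which agrees
with $C$ over $Y_m(1)$. For $m=1,2,\dots$ in turn, use (i) and (ii) to increase
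$\lambda_m$ so that $C_m\cap D=\varnothing$ and, if $m\ge2$,
\[
\lambda_m\ge\lambda_{m-1},\qquad
C_m=C_{m-1}\ \text{ over }Y_{m-1}(\lambda_m).
\]
For $k<m$, the set $U_k\cap U_m=Y_k(\lambda_m)$ lies in $Y_{j-1}(\lambda_j)$
whenever $k<j\le m$. So $C_k=C_{k+1}=\dots=C_m$ over $U_k\cap U_m$.

Put $V=\bigcup_mU_m$. Then $V\cap Y_k=U_1\cup\dots\cup U_k$ is a finite union of
quasi-compact open sets. Since the $Y_k$ cover $\tube Y$ admissibly, $V$ is an
admissible open set and the $U_m$ cover it admissibly. The $C_m$ therefore glue
to a clopen subset of $F_V$ that extends $C$ and avoids $D$. Moreover $Y_k$ is
the union of the two quasi-compact open sets $U_k\subset V$ and
$Y_k\cap\{\delta_Z\le\lambda_k\}\subset\tube Z$. Hence $V$ is a strict
neighbourhood.

Finally, let $U$ be the union of the connected components of $V$ that meet $T$.
Since $V\smallsetminus U\subset\tube Z$, the admissible covering
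$\{U,V\smallsetminus U,\tube Z\}$ refines $\{U,\tube Z\}$. So $U$ is a strict
neighbourhood too.
\end{proof}

\section{The partial canonical subgroups}

\subsection{Statement of the theorem}
We now take $\mathcal X=\Ab$, $Y=\Ab^{\le r}$ and $Z=\Ab^{\le r-1}$, so that
$T=\tube{\Ab^r}$. The following statement contains the main theorem.

\begin{theorem}\label{thm:main}
Consider the strict neighbourhoods $U$ of $\tube{\Ab^r}$ in $\tube{\Ab^{\le r}}$
all of whose connected components meet $\tube{\Ab^r}$.
\begin{enumerate}
\item[(i)] For every such $U$, at most one finite flat subgroup of $G_U[p]$
extends $\Hcan$, and such a subgroup is totally isotropic.
\item[(ii)] For some such $U$, there is a finite flat subgroup of $G_U[p]$ of
rank $p^r$ that extends $\Hcan$.
\end{enumerate}
\end{theorem}

The morphism $E\to\Ab_{\Q_p}$ is quasi-finite and separated. By Zariski's main
theorem \cite[8.12.6]{EGA}, $E$ is an open subscheme of a scheme $F$ finite over
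$\Ab_{\Q_p}$. Let $D=F\smallsetminus E$. We use the same letters for the
associated rigid spaces, so that $G_U[p]=E_U$. In the next two lemmas, $U$ is any
admissible open subset of $\Ab^{\mathrm{rig}}$.

\begin{lemma}\label{lem:clopen}
The closed subspaces of $E_U$ that are finite and flat over $U$ are exactly the
clopen subsets of $F_U$ disjoint from $D$. They are \'etale over $U$.
\end{lemma}

\begin{proof}
Let $H\subset E_U$ be closed, and finite and flat over $U$. It is unramified,
hence \'etale, over $U$. So $H\to E_U$ is \'etale, and so is $H\to F_U$. The
latter map is also a finite monomorphism, hence a closed immersion. A flat closed
immersion is defined by an idempotent. Conversely, a clopen subset of $F_U$ is
finite over $U$. If it avoids $D$, it is open and closed in $E_U$, hence \'etale
over $U$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $P\to U$ be finite \'etale and let $Q\subset P$ be clopen. If every connected
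component of $U$ contains a point $x$ with $Q_x=P_x$, then $Q=P$.
\end{lemma}

\begin{proof}
The map $P\smallsetminus Q\to U$ is finite \'etale. Its degree is constant on
each connected component and vanishes at one point of it.
\end{proof}

\subsection{Proof of uniqueness and isotropy}
Let $U$ be as in the theorem, and let $H$ and $H'$ be finite flat subgroups of
$E_U$ extending $\Hcan$. By Lemma~\ref{lem:clopen} they are finite \'etale over
$U$ and clopen in $E_U$. They agree over $T$, so Lemma~\ref{lem:spread} with
$P=H$ and $Q=H\cap H'$ gives $H\subset H'$. By symmetry $H=H'$.

Next take $P=H\times_UH$ and $Q=\{e=1\}$, which is clopen because $\mu_p$ is
\'etale over $\Q_p$. Each connected component of $U$ meets $T$ in a non-empty
admissible open set. By Lemma~\ref{lem:isotropic} it contains a point $x$ with
$Q_x=P_x$. Hence $Q=P$, and $H$ is totally isotropic.\qed

\subsection{Proof of existence}
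By Lemma~\ref{lem:clopen}, $\Hcan$ is a clopen subset of $F_T$ disjoint from $D$.
Proposition~\ref{prop:extend} extends it to a clopen subset $H$ of $F_U$ disjoint
from $D$, where $U$ is a strict neighbourhood all of whose connected components
meet $T$. By Lemma~\ref{lem:clopen} again, $H$ is a closed subspace of $E_U$,
finite \'etale over $U$. Its degree is $p^r$ over $T$, hence everywhere.

It remains to see that $H$ is a subgroup. Consider the zero section and the
subtraction map,
\[
U\longrightarrow E_U\qquad\text{and}\qquad H\times_UH\longrightarrow E_U.
\]
In each case the source $P$ is finite \'etale over $U$, and the inverse image $Q$
of $H$ is clopen in $P$. Over $T$ we have $Q=P$, because $\Hcan$ is a group. By
Lemma~\ref{lem:spread}, both maps factor through $H$. This proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The proofs of existence and uniqueness use nothing specific to $\Ab$ or to
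$\Hcan$. They apply to any proper $\Z_p$-scheme, any closed subschemes
$Z\subset Y$ of its special fibre, and any separated \'etale group scheme of
finite type over its generic fibre. Every finite flat subgroup over
$\tube{Y\smallsetminus Z}$ then extends to a strict neighbourhood in $\tube Y$.
This covers, for example, the finite flat subgroups of $G[p^k]$ for all $k$.
\end{remark}

\end{document}
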